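\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\vfi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Exact large deviation rates for suspension semiflows with logarithmic roof}
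\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{2020 Mathematics Subject Classification:}
Primary: 37D25; Secondary: 37D35, 37A50, 60F10.

\begin{abstract}
Ara\'ujo proved an exponential large deviation bound, with respect to volume, for suspension semiflows with logarithmic roof. He assumed that the base is non-uniformly expanding, has exponentially slow recurrence to its singular set, and has a unique equilibrium state. We show that the expansion hypothesis can be dropped and that $C^1$ smoothness suffices. In the absence of negative Lyapunov exponents the two remaining hypotheses are necessary as well as sufficient. For Lorenz-like singularities, in any dimension, we also remove the recurrence hypothesis.

Under the original hypotheses we find the exact rate. For an open and dense set of bounded continuous observables and all small deviations, the rate exists and is given by Kifer's entropy formula. For H\"older data we obtain Cram\'er's asymptotic formula, with its prefactor, without any cohomological condition on the roof. An example shows that the rate need not exist if either the restriction on the observable or the one on the size of the deviation is removed.
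\end{abstract}

\section{Introduction}

A physical measure $\nu$ of a flow $X^t$ describes the time averages of a set of initial conditions of positive volume. The reliability of this description after a finite time $T$ is measured by the volume of the set where the average of an observable $\psi$ over $[0,T]$ misses $\nu(\psi)$ by more than $\epsilon$. For uniformly hyperbolic systems this volume is well understood. Kifer \cite{Ki} and Young \cite{Yo} showed that it decays exponentially. The rate is the least defect in the Entropy Formula among the invariant measures which realize the deviation. For H\"older observables the prefactor is also known, under independence conditions on the observable and the flow \cite{Wad,PS}.

When regular orbits accumulate on an equilibrium, as in the Lorenz attractor, the return map to a cross-section has singularities and the return time diverges logarithmically. Ara\'ujo \cite[Theorem A]{Ar} proved that the deviation set is still exponentially small for suspension semiflows of this kind. His base map is non-uniformly expanding, has exponentially slow recurrence to the singular set and has a unique equilibrium state. He raised two issues in \cite[Section 1.4]{Ar}: his argument gives no lower bound, and he expected an upper bound in terms of entropies, as in \cite{Ki}, which does not require uniqueness.

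Here we determine which of these hypotheses are needed, and we replace the upper bound by exact asymptotics.

\subsection{Statement of the results}

Let $M$ be a compact boundaryless Riemannian manifold of dimension $d$, with normalized volume $\Leb$. Let $\cS\subset M$ be a closed set of zero volume, let $U=M\setminus\cS$, and let $f:U\to M$ be a $C^1$ local diffeomorphism. We write $J=|\det Df|$, $x_j=f^j(x)$, $S_nv=\sum_{j<n}v\circ f^j$ and
\[
\Delta(x)=\max\{1,-\log\dist(x,\cS)\},\qquad \Delta_K=\Delta\cdot 1_{\{\Delta>K\}},
\]
with $\Delta\equiv1$ if $\cS=\emptyset$. \emph{Throughout the paper we assume that $\Delta$ is Lebesgue integrable and that, for some $B\ge1$,}
\begin{itemize}
\item[(S)] $\|Df(x)\|\le e^{B\Delta(x)}$ and $\|Df(x)^{-1}\|\le e^{B\Delta(x)}$ for all $x\in U$.
\end{itemize}
This follows from conditions (S1) and (S4) of \cite{Ar}. It allows critical points, discontinuities and unbounded derivative. The map has \emph{exponentially slow recurrence} if
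\begin{itemize}
\item[(R)] for each $\epsilon>0$ there is $K$ with $\limsup_{n}\frac1n\log\Leb\{S_n\Delta_K>\epsilon n\}<0$.
\end{itemize}
The smooth truncation used in \cite{Ar} gives the same condition.

A \emph{roof} is a continuous function $r$ on $U$ with $0<r_0\le r\le C_r\Delta$ for some constants $r_0,C_r$. The suspension semiflow $X^t$ moves the points of $M_r=\{(x,s):x\in U,\ 0\le s<r(x)\}\subset M\times\RR$ upwards at unit speed, and jumps from $(x,r(x))$ to $(f(x),0)$. For a probability $\eta$ on $U$ with $\eta(r)<\infty$, we let $\eta_r$ be the normalized restriction of $\eta\times ds$ to $M_r$. We put $\lambda=\Leb_r$. Observables belong to the space $C_b(M_r)$ of bounded continuous functions, with the supremum norm. These are the roofs and observables used in the proof in \cite{Ar}. For $\psi\in C_b(M_r)$ we set
\[
\psi_T=\int_0^T\psi\circ X^t\,dt,\qquad
\vfi(x)=\int_0^{r(x)}\psi(x,s)\,ds,\qquad
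\Lambda_T(\psi)=\frac1T\log\int e^{\psi_T}\,d\lambda .
\]

Let $\M$ be the set of $f$-invariant probabilities $\eta$ on $U$ with $\eta(\Delta)<\infty$. For ergodic $\eta\in\M$ let $\chi(\eta)$ be the least Lyapunov exponent, and let $\M^+$ be the set of ergodic $\eta\in\M$ with $\chi(\eta)\ge0$. Define
\[
\EE=\{\eta\in\M: h_\eta(f)\ge\eta(\log J)\},\qquad
I(\eta)=\frac{\eta(\log J)-h_\eta(f)}{\eta(r)},
\]
\[
P(\psi)=\sup_{\eta\in\M^+}\big(\eta_r(\psi)-I(\eta)\big),\qquad
P^*(\psi)=\sup_{\eta\in\M}\big(\eta_r(\psi)-I(\eta)\big).
\]
Given $\mu\in\M$, we write $\nu=\mu_r$. The conclusion of \cite[Theorem A]{Ar} is
\begin{equation}\label{eq:LD}
\limsup_{T\to\infty}\frac1T\log\lambda\Big\{\Big|\frac{\psi_T}T-\nu(\psi)\Big|>\epsilon\Big\}<0
\quad\text{for all }\psi\in C_b(M_r),\ \epsilon>0 .
\end{equation}
Our first result assumes no expansion and no distortion control.

\begin{maintheorem}\label{A}
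\begin{enumerate}
\item If \textup{(R)} holds, then $\EE\ne\emptyset$ and, for every roof, every $\psi\in C_b(M_r)$ and every $\epsilon>0$,
\[
\limsup_{T\to\infty}\frac1T\log\lambda\Big\{\frac{\psi_T}T>\sup_{\eta\in\EE}\eta_r(\psi)+\epsilon\Big\}<0 .
\]
In particular, \textup{(R)} and $\EE=\{\mu\}$ imply \eqref{eq:LD} for every roof.
\item Conversely, suppose that \eqref{eq:LD} holds for $r=\Delta$ and some $\mu\in\M$. Then \textup{(R)} holds and $\EE\cap\M^+\subset\{\mu\}$. If no ergodic measure in $\M$ has a negative exponent, then $\EE=\{\mu\}$.
\end{enumerate}
\end{maintheorem}

We say that the singularities are \emph{Lorenz-like} if, for some $\gamma>0$,
\begin{itemize}
\item[(L)] $\sup_{x\in M}\sum_{y\in f^{-1}(x)}e^{\gamma\Delta(y)}/J(y)<\infty$.
\end{itemize}
In this case there is an entropy bound which needs none of the three dynamical hypotheses of \cite{Ar}.

\begin{maintheorem}\label{B}
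Assume \textup{(L)}, and let the roof satisfy $r\le C+b\Delta$ with $C,b>0$.
\begin{enumerate}
\item For every $\psi\in C_b(M_r)$ we have $\limsup_T\Lambda_T(\psi)\le\max\{P^*(\psi),\ \sup\psi-\gamma/b\}$.
\item If $h_\eta(f)\le\eta(\log J)$ for all $\eta\in\M$, then \textup{(R)} holds. If moreover $\mu$ is the only case of equality, then \eqref{eq:LD} holds.
\item If no ergodic measure in $\M$ has a negative exponent, then \textup{(R)} holds, and $\Lambda_T(\psi)\to P(\psi)$ whenever $\sup\psi-\inf\psi<\gamma/b$.
\end{enumerate}
\end{maintheorem}

We now return to general singular sets. Let $\cH$ be the class of functions $v$ on $U$ for which there are $C,\beta>0$ and $0<\alpha\le1$ such that
\[
|v(x)-v(y)|\le Ce^{\beta\Delta(x)}\dist(x,y)^\alpha
\quad\text{whenever }\dist(x,y)<\tfrac12e^{-\Delta(x)} .
\]
The one-sided deviation set and Kifer's rate are
\[
B_T(\psi,\epsilon)=\Big\{\frac{\psi_T}T>\nu(\psi)+\epsilon\Big\},\qquad
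I_\psi(\epsilon)=\inf\{I(\eta):\eta\in\M^+,\ \eta_r(\psi)>\nu(\psi)+\epsilon\}.
\]
\emph{Every semiflow covered by \cite[Theorem A]{Ar} satisfies the hypotheses of the next theorem}; see Subsection~\ref{sec:nue}.

\begin{maintheorem}\label{C}
Assume \textup{(R)}, $\log J\in\cH$, $\EE=\{\mu\}$ and $\chi(\mu)>0$. For every roof there is $a>0$ with the following properties.
\begin{enumerate}
\item If $\psi\in C_b(M_r)$ and $\|\psi\|\le a$, then $\Lambda_T(\psi)\to P(\psi)$ as $T\to\infty$.
\item For $\psi\ne0$ put $t_\psi=a/\|\psi\|$ and $\epsilon_0(\psi)=P(t_\psi\psi)/t_\psi-\nu(\psi)$. If $0<\epsilon<\epsilon_0(\psi)$, then
\[
\lim_{T\to\infty}\frac1T\log\lambda\big(B_T(\psi,\epsilon)\big)=-I_\psi(\epsilon)
=\min_{0\le t\le t_\psi}\big(P(t\psi)-t\nu(\psi)-t\epsilon\big)\in(-\infty,0).
\]
\item The set of $\psi$ with $\epsilon_0(\psi)>0$ and $\epsilon_0(-\psi)>0$ is open and dense in $C_b(M_r)$.
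\end{enumerate}
\end{maintheorem}

Here $\mu$ is automatically ergodic, since some of its ergodic components lie in $\EE$. For the observables in item 3 and small $\epsilon$, the upper limit in \eqref{eq:LD} is a limit, equal to $-\min\{I_\psi(\epsilon),I_{-\psi}(\epsilon)\}$.

For H\"older data we can go beyond the logarithmic scale. Let
\[
\Gamma(y)=\frac{e^{y^2/2}}{\sqrt{2\pi}}\int_y^\infty e^{-u^2/2}\,du,
\]
which is comparable to $1/(1+y)$ for $y\ge0$.

\begin{maintheorem}\label{D}
In the setting of Theorem~\ref{C}, let $r\in\cH$ and let $\psi$ be bounded and H\"older continuous. Assume that $\vfi-\nu(\psi)r$ is not of the form $v\circ f-v$ with $v\in L^2(\mu)$. Then $\epsilon_0(\pm\psi)>0$, the function $I_\psi$ extends analytically to a neighborhood of $0$, and $I_\psi(\epsilon)=\epsilon^2/(2\sigma^2)+O(\epsilon^3)$ for some $\sigma>0$. Moreover there are $\epsilon_1,T_1>0$ such that, for each $0<\vartheta<1$,
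\[
\lambda\big(B_T(\psi,\epsilon)\big)=e^{-TI_\psi(\epsilon)}\,\Gamma\Big(\frac{\epsilon\sqrt T}\sigma\Big)
\Big(1+O\big((\epsilon+T^{-1/2})^\vartheta\big)\Big)
\]
uniformly in $0<\epsilon\le\epsilon_1$ and $T\ge T_1$.
\end{maintheorem}

Thus for each small fixed $\epsilon$ the volume of the deviation set has exact order $T^{-1/2}e^{-TI_\psi(\epsilon)}$. When $\epsilon\to0$, at any speed, the formula is an asymptotic equivalence. The semiflow is not assumed to be mixing.

One would like to have Kifer's formula for all observables and all deviations. This is false, and so is the corresponding upper bound.

\begin{maintheorem}\label{E}
There is a semiflow satisfying all hypotheses of \cite[Theorem A]{Ar}, with $r\in\cH$, for which
\begin{equation}\label{eq:fail}
\liminf_{T\to\infty}\frac1T\log\lambda\big(B_T(\psi,\epsilon)\big)=-I_\psi(\epsilon)=-\infty
<\limsup_{T\to\infty}\frac1T\log\lambda\big(B_T(\psi,\epsilon)\big)
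\end{equation}
holds for some $\psi\in C_b(M_r)$ and all small $\epsilon>0$. It also holds for $\epsilon=1/3$ and all $\psi$ in a nonempty open subset of $C_b(M_r)$.
\end{maintheorem}

\subsection{Escape rates}

Given a compact set $K\subset M_r$ with $\nu(K)<1$, choose a continuous $0\le\psi\le1$ which equals $1$ on $K$ and has $\nu(\psi)<1$. Applying Theorem~\ref{A} to $\psi$ removes the expansion hypothesis from \cite[Corollary B]{Ar}.

\begin{maincorollary}
Assume \textup{(R)} and $\EE=\{\mu\}$. If $K\subset M_r$ is compact and $\nu(K)<1$, then $\lambda\{z:X^t(z)\in K\text{ for }0\le t\le T\}$ decays exponentially in $T$.
\end{maincorollary}

\subsection{Comments and organization of the paper}

The bound in \cite{Ar} rests on the result for maps of Ara\'ujo and Pacifico \cite{AP}. It was extended to singular-hyperbolic attracting sets by Ara\'ujo, Souza and Trindade \cite{AST} and by Crovisier, Yang and Zhang \cite{CYZ}. These are upper bounds, and they use hyperbolicity. The paper \cite{AST} also proves (R) for a class of piecewise expanding $C^{1+\alpha}$ interval maps. Theorem~\ref{B} gives (R) in every dimension and in class $C^1$, although it does not cover the discontinuities with bounded derivative that are allowed in \cite{AST}. Upper and lower bounds for non-uniformly expanding maps, which need not coincide, are due to Varandas \cite{Va}.

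Exact rates near the mean are known for H\"older observables of maps modeled by Young towers with exponential tails, with respect to the invariant measure \cite{MN,RY}. Variational formulas are known for certain towers \cite{Ch} and for smooth interval maps \cite{CRT}. The closest result to Theorem~\ref{C} is that of Iommi, Jordan and Velozo \cite{IJV} on suspensions over countable Markov shifts. It concerns an equilibrium measure, data of summable variation, and orbit segments which begin and end above a fixed finite set of symbols; they relax the last restriction for full shifts under further conditions. Theorem~\ref{C} concerns volume and the whole deviation set. Its roof and observable are merely continuous, and no Markov structure is assumed.

Some questions remain. The converse in Theorem~\ref{A} says nothing about elements of $\EE$ with negative exponents. The constant $a$ is not explicit. For fixed $\epsilon$, Theorem~\ref{D} determines the prefactor only up to a factor $1+O(\epsilon^\vartheta)$.

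Section~\ref{sec:ex} contains examples and the proof of Theorem~\ref{E}. Section~\ref{sec:base} treats the base map. The idea there is to compare volume with an arbitrary random choice of preimages, in the spirit of the Donsker--Varadhan bound for Markov chains. The entropy which appears is Ruelle's folding entropy \cite{Ru}, and the countable partition we use goes back to Ma\~n\'e \cite{Ma}. Section~\ref{sec:lower} proves a lower bound along the lines of \cite{Yo}. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:AB}.

In Section~\ref{sec:tower} we build an induced Markov map with exponential tails. For non-uniformly expanding maps such constructions are due to Gou\"ezel \cite{Go}, and large deviations were used to control the tails in \cite{AFLV}. We need to control the roof as well, so we give a direct construction, based on hyperbolic times \cite{ABV} and on the nice or nested sets of \cite{RL,Pi}. Section~\ref{sec:rate} proves Theorem~\ref{C}. Section~\ref{sec:sharp} proves Theorem~\ref{D} by the spectral method and Cram\'er's change of measure.

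The letter $C$ denotes positive constants which may change from line to line. A family of sets indexed by $n$ or $T$ is \emph{exponentially small} if its measure decays exponentially. We write $U_n$ for the domain of $f^n$ and $U_\infty=\bigcap_nU_n$. This set has full measure for $\Leb$ and for every $\eta\in\M$.

\section{Examples of application}\label{sec:ex}

\subsection{Semiflows over a non-uniformly expanding base}\label{sec:nue}

In \cite[Theorem A]{Ar} the map $f$ satisfies (R), the non-flatness conditions (S1)--(S4) of that paper, and
\[
\limsup_n\tfrac1nS_n\log\|Df^{-1}\|\le-c<0\quad\text{Lebesgue almost everywhere}.
\]
Also, an absolutely continuous measure $\mu$ is the only invariant probability with $h_\mu(f)=\mu(\log J)$. We check the hypotheses of Theorem~\ref{C}. Condition (S3) gives $\log J\in\cH$.

By \cite[Section 5]{ABV} there are $\delta_1>0$ and $\varsigma<1$ such that almost every $x$ has infinitely many hyperbolic times $n$. At such a time, for each $k\le n$, the map $f^k$ has an inverse branch on $B(x_n,\delta_1)$ which sends $x_n$ to $x_{n-k}$ and contracts by $\varsigma^k$. Choose hyperbolic times $n'<n$ with $n-n'$ large and $\dist(x_n,x_{n'})<\delta_1/4$. The branch with $k=n-n'$ has a fixed point. This is a repelling periodic point, and its orbit carries $\eta_0\in\M$ with $h_{\eta_0}(f)=0<\eta_0(\log J)$.

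Suppose that some $\eta\in\M$ has $h_\eta(f)>\eta(\log J)$. Its entropy is finite by Lemma~\ref{le:finite}. So a nontrivial convex combination of $\eta$ and $\eta_0$ satisfies the Entropy Formula. It has atoms, so it differs from $\mu$, a contradiction. Hence $\EE\subset\{\mu\}$, and equality holds by Theorem~\ref{A}. Finally, Proposition~\ref{pr:base} and the Borel--Cantelli Lemma show that the averages of $\log\|Df^{-1}\|$ converge almost everywhere to its $\mu$-integral. Thus $\chi(\mu)\ge-\mu(\log\|Df^{-1}\|)\ge c$.

\subsection{Semiflows over maps with Lorenz-like singularities}

Condition (L) holds if the number of preimages of a point is bounded and $J\ge C^{-1}\dist(\cdot,\cS)^{-\gamma}$. If also $\|Df^{-1}\|\le1$, there are no negative exponents. For every such map, in any dimension, Theorem~\ref{B} gives exponentially slow recurrence and the formula $\lim\Lambda_T=P$ in an explicit range. By Theorem~\ref{A}, the bound \eqref{eq:LD} holds for all roofs if and only if $\EE=\{\mu\}$.

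\subsection{A semiflow without a rate}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{E}]
Let $f(x)=2x$ on $\TT=\RR/\mathbb Z$ and $\cS=\{1/2\}$. Lebesgue measure is the only invariant measure of entropy $\log2$, so only (R) needs checking. Split the binary expansion of $x$ into maximal runs of equal digits. Their lengths $m_1,m_2,\dots$ are independent geometric variables. If a run of length $m$ starts at the digit $j+2$, then $\Delta(x_j)\le m+2$. If no run starts there, then $\Delta(x_j)<2$. So for $K\ge2$
\[
S_n\Delta_K\le\sum_{i\le n+1}(m_i+2)1_{\{m_i+2>K\}},
\]
and Chernoff's bound gives (R). See \cite{NS} for other preperiodic singularities.

Let $u_1=1$ and $u_{k+1}=2k^2u_k$. Let $\varrho$ be the continuous function on $[1,\infty)$ which equals $u_k$ on $[u_k,k^2u_k]$ and is affine between these intervals. It is nondecreasing and Lipschitz, and $1\le\varrho(u)\le u$. Take
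\[
r=\varrho\circ\Delta,\qquad\psi(x,s)=\sin\frac{2\pi s}{r(x)},\qquad
v(x,s)=\frac{r(x)}{2\pi}\Big(1-\cos\frac{2\pi s}{r(x)}\Big).
\]
Then $\vfi=0$, so $\eta_r(\psi)=0$ for all $\eta\in\M$ and $I_\psi(\epsilon)=\infty$. Also $\psi_T=v\circ X^T-v$ and $0\le v\le r/\pi$. Fix $0<\epsilon<2/\pi$ and let $k$ be large.

Let $T=ku_k$. If $z\in B_T(\psi,\epsilon)$, then $X^T(z)$ lies above a point where $r>\pi\epsilon T>u_k$, and hence where $\Delta>kT$. Since $\lambda$ is invariant, $\lambda(B_T(\psi,\epsilon))\le CkTe^{-kT}$.

Now let $T=u_k/2$. If $u_k\le\Delta(x)\le u_k+1$ and $s\le1$, then $\psi_T(x,s)/T=(2/\pi)\cos(2\pi s/u_k)>\epsilon$. So $\lambda(B_T(\psi,\epsilon))\ge C^{-1}e^{-2T}$. This proves \eqref{eq:fail} for $\psi$.

If $\|\psi'-\psi\|<1/10$, then $B_T(\psi,8/15)\subset B_T(\psi',1/3)\subset B_T(\psi,2/15)$ and $I_{\psi'}(1/3)=\infty$. Since $8/15<2/\pi$, the second assertion follows.
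\end{proof}

Coboundaries of unbounded functions are a known source of stationary processes without a rate function; see the discussion in \cite[Section 3]{NS}.

\subsection{Semiflows over a base without expansion}

Let $f(x,y)=(2x,y+\omega(x))$ on $\TT^2$, where $\omega$ is $C^1$ and $\Leb$ is ergodic. Take $\cS=\{1/2\}\times\TT$. Then (R) holds by the previous subsection. The entropy of an invariant measure equals that of its first marginal, so every $\eta\in\EE$ has Lebesgue first marginal. Following Furstenberg, note that the set of $\Leb$-generic points is invariant under vertical translations. It therefore has full $\eta$-measure, and $\EE=\{\Leb\}$.

So \eqref{eq:LD} holds for every roof, although one Lyapunov exponent vanishes identically. If $\omega$ is an irrational constant, the base is not even weakly mixing.

\section{Large deviations for the base map}\label{sec:base}

\subsection{Local inverses}

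The function $e^{-\Delta}$ is $1$-Lipschitz. Hence $\Delta\in\cH$, and
\begin{equation}\label{eq:near}
\dist(x,y)\le\tfrac12e^{-\Delta(x)}\ \Longrightarrow\ |\Delta(y)-\Delta(x)|\le1
\ \text{ and }\ \|Df(y)^{\pm1}\|\le e^{2B\Delta(x)} .
\end{equation}
We use two elementary facts about a local diffeomorphism $G$.
\begin{itemize}
\item \emph{Uniqueness of lifts.} Two continuous lifts by $G$ of the same map on a connected space coincide if they agree at one point.
\item \emph{Path lifting.} Let $\rho$ be less than the injectivity radius. Consider the geodesics of length less than $\rho$ issuing from $G(x)$, and their lifts starting at $x$. If these lifts stay in a fixed compact subset of the domain for as long as they are defined, then $G$ has an inverse branch on $B(G(x),\rho)$ sending $G(x)$ to $x$.
\end{itemize}

\begin{lemma}\label{le:inj}
There is $B_1\ge2$ such that $f$ is injective on $B(x,e^{-B_1\Delta(x)})$ for all $x\in U$.
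\end{lemma}

\begin{proof}
By \eqref{eq:near} and path lifting, $f$ has an inverse branch $g$ on $B(f(x),\rho)$ with $g(f(x))=x$, where $\rho=C^{-1}e^{-(2B+1)\Delta(x)}$. The ball $B(x,\rho e^{-2B\Delta(x)})$ is mapped into $B(f(x),\rho)$. On it $g\circ f$ is the identity, by uniqueness of lifts.
\end{proof}

\begin{lemma}\label{le:finite}
We have $h_\eta(f)\le C\eta(\Delta)$ for all $\eta\in\M$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the Voronoi partition of a maximal $\rho$-separated set, and let $x\in Z\in\zeta$. If $4\rho\le e^{-\Delta(x)}$, then $f(Z)$ has diameter at most $4\rho e^{2B\Delta(x)}$. Otherwise $\#\zeta\le C\rho^{-d}\le e^{C\Delta(x)}$. In both cases $f(Z\cap U)$ meets at most $e^{C\Delta(x)}$ atoms. So $h_\eta(f,\zeta)\le H_\eta(f^{-1}\zeta\mid\zeta)\le C\eta(\Delta)$. Now let $\rho\to0$.
\end{proof}

\subsection{Weights on preimages}

A \emph{weight} is a Borel function $p:U\to(0,1]$ with $\sum_{y\in f^{-1}(x)}p(y)\le1$ for all $x\in M$. Changing variables $n$ times gives
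\begin{equation}\label{eq:cov}
\int e^{S_n\log(pJ)}\,v\circ f^n\,d\Leb\le\int v\,d\Leb\qquad\text{for all }v\ge0 .
\end{equation}
Let $\Leb(A)>0$, and let $\eta_{A,n}$ be the average of the images of $\Leb(\,\cdot\mid A)$ under $f^j$, $0\le j<n$. By \eqref{eq:cov} with $v=1$ and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\eta_{A,n}\big(\log(pJ)\big)\le-\frac1n\log\Leb(A)
\end{equation}
whenever the left-hand side is defined.

By Lemma~\ref{le:inj}, a point has at most $Ce^{dB_1k}$ preimages in $\{k\le\Delta\le k+1\}$. Hence $p_0=e^{-B_2\Delta}$ is a weight if $B_2$ is large.

\begin{lemma}\label{le:weight}
Let $\eta\in\M$ and $\theta>0$, and let $p_*$ be a continuous weight. There is a weight $p$, continuous $\eta$-almost everywhere, with $\inf(p/p_*)>0$ and $-\eta(\log p)\le h_\eta(f)+\theta$.
\end{lemma}

\begin{proof}
For each $k\ge1$ cover $\{k\le\Delta\le k+1\}$ by at most $Ce^{dB_1k}$ balls centered in this set, with radius at most $e^{-B_1(k+1)}$ and $\eta$-null boundary. Enumerate all these balls and remove from each one its predecessors. This gives a countable partition $\xi$ of $U$ with $\eta$-null boundaries, and $f$ is injective on each atom. We have $H_\eta(\xi)<\infty$: compare $\eta$ with a probability vector proportional to $e^{-(dB_1+1)k}$ on the atoms of level $k$, and use $\eta(\Delta)<\infty$.

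Let $\mathcal B$ be the Borel $\sigma$-algebra. Then
\[
H_\eta(\xi\mid f^{-1}\mathcal B)\le H_\eta\Big(\xi\,\Big|\bigvee_{j\ge1}f^{-j}\xi\Big)=h_\eta(f,\xi)\le h_\eta(f).
\]
By martingale convergence there is a finite partition $\zeta$ of $M$, with $\eta$-null boundaries, such that $H_\eta(\xi\mid f^{-1}\zeta)\le h_\eta(f)+\theta/2$.

For $y\in E\in\xi$ with $f(y)\in Z\in\zeta$, put $q(y)=\eta(E\cap f^{-1}Z)/\eta(Z)$, or $q(y)=0$ if $\eta(Z)=0$. Distinct preimages of a point lie in distinct atoms of $\xi$, so $q$ sums to at most $1$ over them. Moreover $-\eta(\log q)=H_\eta(\xi\mid f^{-1}\zeta)$. Take $p=e^{-\theta/2}q+(1-e^{-\theta/2})p_*$.
\end{proof}

\subsection{Observables with logarithmic growth}

We call a Borel function $G$ on $U_\infty$ \emph{tame} if $|G|\le CS_N\Delta$ for some $C$ and $N$.

We shall use the following remark several times. Let $\eta_n=\frac1n\sum_{j<n}f^j_*\sigma_n$, where the $\sigma_n$ are absolutely continuous probabilities, and suppose that $\eta_n(\Delta)$ is bounded. Then \emph{every weak$^*$ limit $\eta$ of $\eta_n$ belongs to $\M$}. Indeed, $\eta(\cS)=0$ and $\eta(\Delta)<\infty$ by lower semicontinuity. So $f$ is continuous $\eta$-almost everywhere, and invariance follows as usual.

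\begin{proposition}\label{pr:base}
Assume \textup{(R)}. Then $\EE\ne\emptyset$. Let $G$ be tame and continuous $\eta$-almost everywhere for each $\eta\in\EE$. If $b>\sup_{\eta\in\EE}\eta(G)$, then $\{S_nG\ge bn\}$ is exponentially small.
\end{proposition}

\begin{proof}
Let $A_n$ be sets with $\frac1n\log\Leb(A_n)\to0$ along a subsequence. For each $i\ge1$, condition (R) gives $K_i$ such that $\{S_{2n}\Delta_{K_i}>n/i\}$ is exponentially small. Remove these sets from $A_n$ for all $i\le i(n)$, where $i(n)\to\infty$ so slowly that the remainder $A_n'$ has at least half the measure of $A_n$.

Put $\eta_n=\eta_{A'_n,n}$. For all $i$ and $l$ we have $\limsup_n\eta_n(\Delta_{K_i}\circ f^l)\le1/i$. Hence a subsequence of $\eta_n$ converges to some $\eta\in\M$. By the same uniform integrability, the integrals of every tame, $\eta$-almost everywhere continuous function converge.

Take $p$ from Lemma~\ref{le:weight} with $p_*=p_0$. Then $\log(pJ)$ is tame, so \eqref{eq:jensen} gives
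\[
\eta(\log J)\le-\eta(\log p)\le h_\eta(f)+\theta .
\]
Since $\theta$ is arbitrary, $\eta\in\EE$. The choice $A_n=M$ shows that $\EE\ne\emptyset$. If $A_n=\{S_nG\ge bn\}$ were not exponentially small, we would get $\eta\in\EE$ with $\eta(G)\ge b$.
\end{proof}

We also note two direct consequences of (R). For some $C_*$ and for every $\theta>0$,
\begin{equation}\label{eq:R}
\{S_n\Delta>C_*n\}\quad\text{and}\quad\Big\{x:\max_{j\le n}\Delta(x_j)>\theta n\Big\}
\quad\text{are exponentially small.}
\end{equation}

\section{The lower bound}\label{sec:lower}

This section uses only the standing assumptions.

\subsection{Inverse branches along an orbit}

Put $a_k(x)=\log\|Df^k(x)^{-1}\|$. This sequence is subadditive, $|a_k|\le BS_k\Delta$, and $\eta(a_k)/k\to-\chi(\eta)$ for ergodic $\eta\in\M$. An inverse branch $g$ of $f^n$ is said to have \emph{order} $n$. For $0\le k\le n$ we write $g_k=f^{n-k}\circ g$, a branch of order $k$.

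\begin{lemma}\label{le:pull}
Let $\eta\in\M$ be ergodic, $\theta>0$ and $A\ge1$. There are $N$, $C_0$ and a tame function $H$, continuous $\eta$-almost everywhere, with $\eta(H)<\theta-\chi(\eta)$ and with the following property. For $x\in U_\infty$ and $n\ge1$ put
\[
E_k=\exp\big(S_kH(x_{n-k})+C_0S_N\Delta(x_n)\big),\qquad0\le k\le n .
\]
If $0<\rho\le1/\max_kE_k$, then $f^n$ has an inverse branch $g$ on $B(x_n,\rho)$ with $g(x_n)=x$, and on this ball
\[
\|Dg_k\|\le\tfrac14E_ke^{-A\Delta(x_{n-k})},\qquad
\dist(g_k(\cdot),x_{n-k})\le\tfrac14\rho E_ke^{-\Delta(x_{n-k})}\qquad(0\le k\le n).
\]
\end{lemma}

\begin{proof}
Choose $N$ with $\eta(a_N)/N<\theta/3-\chi(\eta)$, and put $C_1=3BN+3B+A$. Choose $K$ with $C_1\eta(\Delta_K)<\theta/3$ and $\eta\{\Delta=K\}=0$. Define
\[
H=\frac{a_N}N+\frac\theta3+C_1\Delta_K .
\]
The set $\{x:\Delta(x_i)\le K\text{ for }0\le i<N\}$ is a compact subset of $U_N$. So there is $0<\delta<1/2$ such that $a_N(y)\le a_N(x)+\theta/3$ whenever $x$ is in this set and $\dist(x,y)\le\delta$.

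Say that $y$ \emph{follows $x$ for $k$ steps} if $\dist(y_j,x_j)\le\delta e^{-\Delta(x_j)}$ for $0\le j<k$. We claim that in this case
\begin{equation}\label{eq:follow}
a_k(y)+A\Delta(x)\le S_kH(x)+C_2S_N\Delta(x_k),
\end{equation}
with $C_2$ independent of $x,y,k$.

Let $\Sigma$ be the sum of $\Delta(x_j)$ over those $0\le j<k$ with $j<N$ or $j>k-N$. Cut $[0,k)$ into blocks of length $N$ and two end pieces, and average over the $N$ possible offsets. Subadditivity and \eqref{eq:near} give
\[
a_k(y)\le\frac1N\sum_{0\le j\le k-N}a_N(y_j)+2B\Sigma .
\]
For each of these $j$ we have
\[
a_N(y_j)\le a_N(x_j)+\theta/3+3BN\,S_N\Delta_K(x_j).
\]
Indeed, if $S_N\Delta_K(x_j)=0$ this is the choice of $\delta$. Otherwise $S_N\Delta(x_j)\le NS_N\Delta_K(x_j)$, and we use $|a_N(y_j)|+|a_N(x_j)|\le3BS_N\Delta(x_j)$. Extending the sum of the $a_N(x_j)/N$ to all $j<k$ costs at most $B\Sigma+BS_N\Delta(x_k)$. Finally,
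\[
\Sigma\le2NK+S_k\Delta_K(x),\qquad\Delta(x)\le K+S_k\Delta_K(x)+\Delta(x_k).
\]
Adding these estimates, and absorbing constants by means of $\Delta\ge1$, gives \eqref{eq:follow}.

Take $C_0\ge C_2+\log(4/\delta)$ so large that $e^{-C_0}$ is less than the injectivity radius. The points which follow $x$ for $n$ steps form a compact neighborhood $V\subset U_n$ of $x$. For $y\in V$, \eqref{eq:follow} applied to $x_{n-k}$ gives
\[
\|Df^k(y_{n-k})^{-1}\|\le\tfrac\delta4E_ke^{-A\Delta(x_{n-k})} .
\]
Lift by $f^n$ a geodesic of length less than $\rho$ issuing from $x_n$. While the lift stays in $V$, its image under $f^{n-k}$ has length at most $\frac\delta4\rho E_ke^{-\Delta(x_{n-k})}$. Since $\rho E_k\le1$, the lift never reaches $\partial V$. Path lifting gives the branch and both estimates.
\end{proof}

\subsection{The volume of the orbits which imitate a measure}

\begin{proposition}\label{pr:lower}
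For every roof, $\eta\in\M^+$, $\psi\in C_b(M_r)$ and $\epsilon>0$,
\[
\liminf_{T\to\infty}\frac1T\log\lambda\Big\{\Big|\frac{\psi_T}T-\eta_r(\psi)\Big|<\epsilon\Big\}\ge-I(\eta).
\]
In particular $I\ge0$ on $\M^+$, and $\liminf_T\Lambda_T(\psi)\ge P(\psi)$.
\end{proposition}

\begin{proof}
Fix a small $\theta>0$ and apply Lemma~\ref{le:pull} with $A=1$, so that $\eta(H)<\theta$. For $v\in\{\log J,r,\vfi\}$ put
\[
v^\delta(x)=\sup\{|v(y)-v(x)|:\dist(x,y)\le\delta e^{-\Delta(x)}\}.
\]
By dominated convergence we can fix $\delta$ with $\eta(v^\delta)<\theta$ for these three functions. By the Ergodic Theorem there are sets $G_n\subset U_\infty$, with $\eta(G_n)\to1$, on which
\[
\max_kE_k\le e^{2\theta n},\qquad|S_nv-n\eta(v)|\le\theta n,\qquad S_nv^\delta\le\theta n .
\]
For $x\in G_n$ let $V_x$ be the image of $B(x_n,e^{-3\theta n})$ under the branch given by the lemma. Every $y\in V_x$ has $\dist(y_j,x_j)\le e^{-\theta n}e^{-\Delta(x_j)}$ for $j\le n$. So for large $n$ we have $|S_nv-n\eta(v)|\le2\theta n$ on $V_x$, and
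\[
\Leb(V_x)\ge C^{-1}\exp\big(-n\eta(\log J)-(3d+2)\theta n\big).
\]

We count disjoint sets $V_x$ by Katok's argument \cite{Ka}. Write $h=h_\eta(f)$. Take a finite partition $\xi$ with $\eta(\partial\xi)=0$ and $h_\eta(f,\xi)>h-\theta$. Take $\delta'>0$ such that the $\delta'$-neighborhood of $\partial\xi$ has measure less than $\theta'=\theta/\log(1+\#\xi)$. Let $\xi^n=\bigvee_{j<n}f^{-j}\xi$. By the Shannon--McMillan--Breiman and Ergodic Theorems, we may also require of each $x\in G_n$ that $\eta(\xi^n(x))\le e^{-n(h-2\theta)}$, and that at most $\theta'n$ of its first $n$ iterates lie in that neighborhood.

The $(n,\delta')$-Bowen ball around a point of $G_n$ then meets at most $e^{\theta n}$ atoms of $\xi^n$. So a maximal $(n,\delta')$-separated subset of $G_n$ has at least $\frac12e^{n(h-3\theta)}$ points. For large $n$ the corresponding sets $V_x$ are disjoint.

Take $n=\lfloor T/\eta(r)\rfloor$. For $y\in V_x\cap U_\infty$ and $0\le s<r_0$,
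\[
|\psi_T(y,s)-S_n\vfi(y)|\le\|\psi\|\big(2r_0+|T-S_nr(y)|\big)\le C\theta T .
\]
Since $\eta_r(\psi)=\eta(\vfi)/\eta(r)$, the point $(y,s)$ lies in the set of the statement if $\theta$ is small. Sum over the disjoint sets $V_x$ and let $\theta\to0$.
\end{proof}

\section{Large deviations for the semiflow}\label{sec:AB}

\subsection{Proof of Theorem~\ref{A}}

Assume (R). Subtracting a constant from $\psi$, we may suppose that $\sup_\EE\eta_r(\psi)=-\epsilon/2$. Then $\sup_\EE\eta(\vfi)\le-\epsilon r_0/2$, and we must estimate $\lambda\{\psi_T>\epsilon T/2\}$. Fix a small $\theta>0$. By \eqref{eq:R} and Proposition~\ref{pr:base}, all $x$ outside an exponentially small set $A_T$ satisfy
\[
\max_{j\le2T/r_0}r(x_j)\le\theta T,\qquad S_{\lceil\theta T\rceil}r(x)\le T,\qquad
S_n\vfi(x)<0\ \text{ for all }n\ge\theta T .
\]
For such $x$ and $0\le s<r(x)$, define $n$ by $S_nr(x)\le s+T<S_{n+1}r(x)$. Then $\theta T\le n\le2T/r_0$, and so
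\[
\psi_T(x,s)\le S_n\vfi(x)+\|\psi\|\big(r(x)+r(x_n)\big)\le2\theta\|\psi\|T<\epsilon T/2 .
\]
By \eqref{eq:R} the function $\Delta$ has exponential tails, so $r\in L^2(\Leb)$. The part of $M_r$ above $A_T$ therefore has $\lambda$-measure at most $C\Leb(A_T)^{1/2}$. This proves item 1.

For item 2 let $r=\Delta$ and $\epsilon>0$, and choose $K$ with $\mu(\Delta_{K-1})<\epsilon/16$. Consider the observables $\psi'(x,s)=1/r(x)$ and $\psi''(x,s)=\min\{1,(\Delta(x)-K+1)^+\}$. They have $\nu(\psi')=1/\mu(r)$ and $\nu(\psi'')<\epsilon/(16\mu(r))$.

Put $T=4\mu(r)n$. By \eqref{eq:LD}, outside an exponentially small set we have $\psi'_T\ge2n$ and $\psi''_T\le\epsilon n/2$. The first inequality implies that the orbit reaches the roof at least $n$ times. If it starts at $(x,s)$ with $s<1$, the second one then gives $S_n\Delta_K(x)\le1+\epsilon n/2$. This proves (R).

If $\eta\in\EE\cap\M^+$, then $I(\eta)\le0$. Proposition~\ref{pr:lower} and \eqref{eq:LD} force $\eta_r(\psi)=\nu(\psi)$ for all $\psi$, so $\eta=\mu$. Finally suppose that all ergodic measures in $\M$ lie in $\M^+$. They all have $I\ge0$, so almost every ergodic component of a measure in $\EE$ lies in $\EE\cap\M^+$. Since $\EE\ne\emptyset$, we get $\EE=\{\mu\}$. \qed

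\subsection{Proof of Theorem~\ref{B}}

By (L), $p_*=C^{-1}e^{\gamma\Delta}/J$ is a continuous weight for large $C$. By \eqref{eq:cov},
\begin{equation}\label{eq:L}
\int e^{\gamma\Delta}\,v\circ f\,d\Leb\le C\int v\,d\Leb\qquad\text{for all }v\ge0 .
\end{equation}
In this proof all weights satisfy $\inf(p/p_*)>0$, so that $\log(pJ)-\gamma\Delta$ is bounded below.

\emph{Item 1.} Subtract from $\psi$ any number larger than the asserted bound. Then $P^*(\psi)<0$ and $\gamma':=b\max\{\sup\psi,0\}<\gamma$, and it suffices to bound $\int e^{\psi_T}d\lambda$ uniformly in $T$. The integral of $\psi$ over any part of the fiber above $x$ is at most $C+\gamma'\Delta(x)$. Split each orbit into its first lap, $n$ complete laps and its last lap. Using $re^{\gamma'\Delta}\le Ce^{\gamma\Delta}$ and \eqref{eq:L} for the first lap, we get
\[
\int e^{\psi_T}d\lambda\le C+C\sum_{n\ge0}Z_n,\qquad
Z_n=\int e^{S_n\vfi+\gamma\Delta\circ f^n}d\Leb .
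\]
Each $Z_n$ is finite by \eqref{eq:L}. We show that $Z_n$ decays exponentially.

Otherwise $\log Z_n\ge-o(n)$ along a subsequence. Let $\sigma_n$ be the probability whose density is proportional to the integrand of $Z_n$, and let $\eta_n=\frac1n\sum_{j<n}f^j_*\sigma_n$. Jensen's inequality and \eqref{eq:cov} with $v=e^{\gamma\Delta}$ give
\[
\eta_n\big(\log(pJ)-\vfi\big)\le\frac{C-\log Z_n}n\le o(1).
\]
The integrand on the left is at least $(\gamma-\gamma')\Delta$ minus a constant. Taking $p=p_*$ shows that $\eta_n(\Delta)$ is bounded, so we may assume that $\eta_n\to\eta\in\M$. Now take $p$ from Lemma~\ref{le:weight}. The integrand is bounded below and continuous $\eta$-almost everywhere, so $\eta(\log(pJ)-\vfi)\le0$. Letting $\theta\to0$ gives $h_\eta(f)-\eta(\log J)+\eta(\vfi)\ge0$, which contradicts $P^*(\psi)<0$.

\emph{Item 2.} If (R) fails, there are $\epsilon>0$, a subsequence of integers $n$ and numbers $K_n\to\infty$ such that $A_n=\{S_n\Delta_{K_n}>\epsilon n\}$ has measure $e^{-o(n)}$. By \eqref{eq:jensen} with $p=p_*$, we may assume that $\eta_n=\eta_{A_n,n}$ converges to some $\eta\in\M$.

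Take $p$ from Lemma~\ref{le:weight}, and $K$ with $\eta\{\Delta=K\}=0$. We have $\eta_n(\Delta_K)\ge\epsilon$ for large $n$, and $\log(pJ)-\gamma\Delta_K$ is bounded below. So \eqref{eq:jensen} gives $\eta(\log(pJ)-\gamma\Delta_K)\le-\gamma\epsilon$. Letting $K\to\infty$ and $\theta\to0$, we obtain $h_\eta(f)\ge\eta(\log J)+\gamma\epsilon$, contrary to the hypothesis. The second assertion follows from Theorem~\ref{A}.

\emph{Item 3.} By Proposition~\ref{pr:lower} and ergodic decomposition, $I\ge0$ on $\M$ and $P^*=P$. So item 2 gives (R). Since $\Lambda_T(\psi)\ge\inf\psi>\sup\psi-\gamma/b$, the maximum in item 1 must equal $P(\psi)$. Proposition~\ref{pr:lower} gives the opposite bound. \qed

\section{An induced Markov map with exponential tails}\label{sec:tower}

From now on we assume the hypotheses of Theorem~\ref{C}. Fix a finite family $\mathcal V\subset\cH$ containing $\log J$ and $\Delta$, and exponents $\alpha,\beta$ which are valid for all its members.

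\begin{proposition}\label{pr:tower}
There are a ball $\Omega$, a nonempty open set $Y$ with $\overline Y\subset\Omega$, and a countable family $\cA$ of inverse branches $g:\Omega\to M$, of orders $R_g\ge1$, with the following properties.
\begin{enumerate}
\item The sets $g(Y)$, $g\in\cA$, are disjoint and cover $M$ up to a set of zero volume. Each is contained in $Y$ or disjoint from $Y$. The members of $\cA_Y=\{g\in\cA:g(Y)\subset Y\}$ map $\Omega$ into itself and contract distances by a factor $1/10$.
\item For $v\in\mathcal V$, the functions $S_{R_g}v\circ g$ are $\alpha$-H\"older on $\Omega$, with a constant independent of $g\in\cA$.
\item With $\Delta[g]=\sup_\Omega S_{R_g}\Delta\circ g$, we have $\sum_{g\in\cA}\Leb(g(Y))e^{a_*\Delta[g]}<\infty$ for some $a_*>0$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Hyperbolic times ending in a given ball}

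Put $c=\chi(\mu)/3$ and $A=\max\{1,\beta/\alpha\}$. Apply Lemma~\ref{le:pull} to $\mu$ with $\theta=c$, and let $H'=H+2c$, so that $\mu(H')<0$. Define
\[
Q_n(x)=\max_{0\le k\le n}S_kH'(x_{n-k}),\qquad\ell_n=\max\{0,-Q_n-H'\circ f^n\}.
\]
We call $n$ a \emph{hyperbolic time} of $x$ if $Q_n(x)=0$. We have
\begin{equation}\label{eq:Q}
Q_{n+1}=Q_n+H'\circ f^n+\ell_n,\qquad\ell_n\le\ell_L\circ f^{n-L}\quad\text{for }n\ge L,
\end{equation}
and $\ell_n(x)>0$ implies that $n+1$ is a hyperbolic time of $x$.

By \eqref{eq:Q}, the measures $m_L=f_*^{L+1}(\ell_L\mu)$ decrease to a measure $m_\infty\ll\mu$. The Ergodic Theorem gives $Q_L/L\to0$ almost everywhere, and also in $L^1(\mu)$ because $0\le Q_L\le S_L|H'|$. Integrating the recursion in \eqref{eq:Q} and averaging over $n<L$, we find $m_\infty(M)=-\mu(H')>0$.

Since $h_\mu(f)\ge\mu(\log J)\ge d\chi(\mu)>0$, almost no point is periodic for the ergodic measure $\mu$. So we can fix a non-periodic point $x_*\in U_\infty$ in the support of $m_\infty$.

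\begin{lemma}\label{le:hit}
Let $Y_0$ be a ball centered at $x_*$ with $\mu(\partial Y_0)=0$. The set of $x$ which have no hyperbolic time $1\le j\le n$ with $x_j\in Y_0$ is exponentially small.
\end{lemma}

\begin{proof}
The function $G=H'\circ f^L+\ell_L\cdot(1_{M\setminus Y_0}\circ f^{L+1})$ is tame and continuous $\mu$-almost everywhere. Its mean $\mu(H')+m_L(M\setminus Y_0)$ tends to $-m_\infty(Y_0)<0$ as $L\to\infty$. Fix $L$ with $\mu(G)=-2\theta<0$.

Suppose that $x$ has no such time up to $L+n$. Then $\ell_j(x)=0$ whenever $j<L+n$ and $x_{j+1}\in Y_0$. So \eqref{eq:Q} gives
\[
-Q_L(x)\le Q_{L+n}(x)-Q_L(x)\le S_nG(x).
\]
Thus either $S_nG(x)\ge-\theta n$ or $Q_L(x)>\theta n$. Both sets are exponentially small, by Proposition~\ref{pr:base} and \eqref{eq:R}.
\end{proof}

The function $S_N\Delta$ is bounded near $x_*$. So Lemma~\ref{le:pull} and \eqref{eq:near} give $K_1\ge1$ such that the following holds for all small $\rho$, with
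\[
Y_0=B(x_*,\rho),\qquad Y_1=B(x_*,2\rho),\qquad\Omega=B(x_*,3\rho).
\]
If $n$ is a hyperbolic time of $x$ and $x_n\in Y_0$, then $x\in g(Y_0)$ for an inverse branch $g:\Omega\to M$ of order $n$ such that
\begin{equation}\label{eq:G0}
\sup_\Omega\|Dg_k\|\cdot\sup_\Omega e^{A\Delta\circ g_k}\le K_1e^{-2ck}\qquad(1\le k\le n).
\end{equation}
Choose $L_0$ with $K_1e^{-cL_0}\le1/10$. Then fix a small $\rho$ such that $\Omega$ is convex, $24K_1\rho\le1$, $\mu(\partial Y_0)=0$, $\Omega\subset U_{L_0}$, and $f^j(\Omega)\cap\Omega=\emptyset$ for $1\le j\le L_0$.

\subsection{The Markov property}

Let $\cG$ consist of the identity of $\Omega$ and of all compositions $g^1\circ\dots\circ g^m$ of inverse branches satisfying \eqref{eq:G0}, where $g^i(\Omega)\subset\Omega$ for $i\ge2$. If $g\in\cG$, then each $g_k$ belongs to $\cG$. A branch of positive order whose image meets $\Omega$ has order greater than $L_0$. So the chain rule gives, for $g\in\cG$,
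\begin{equation}\label{eq:G}
\sup_\Omega\|Dg_k\|\cdot\sup_\Omega e^{A\Delta\circ g_k}\le K_1e^{-ck}\qquad(k\ge1).
\end{equation}
If $g=g^1\circ\dots\circ g^m$ and $g(\Omega)$ meets $Y_1$, then $g^1(\Omega)$ meets $Y_1$ and has diameter less than $\rho$. Hence:
\begin{itemize}
\item[($*$)] If $g\in\cG$ has positive order and $g(\Omega)$ meets $Y_1$, then $g$ contracts by a factor $1/10$, $g(\Omega)\subset\Omega$, and $g'\circ g\in\cG$ for all $g'\in\cG$.
\end{itemize}

A \emph{chain} is a finite sequence in $\cG$ such that the images of $Y_0$ under consecutive terms intersect. Its \emph{trace} is the union of these images. We claim that the trace of a chain containing the identity lies in $Y_1$.

We argue by induction on the largest order in the chain. It suffices to consider a chain in which the identity is the first term and does not occur again. Let $W$ be the trace of the other terms, which is connected. Let $g$ be one of these terms with least order $n$. Applying $f^n$ to them gives a chain containing the identity, with smaller largest order. So $f^n(W)\subset Y_1$. The map $g\circ f^n$ is the identity on $g(Y_0)$, hence on $W$ by uniqueness of lifts. Thus $W\subset g(\Omega)$. Since $W$ meets $Y_0$, ($*$) shows that its diameter is less than $\rho$. This proves the claim.

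Let $Y\subset Y_1$ be the union of the traces of all chains containing the identity. It is open and connected. Let $g\in\cG$. By ($*$), composing $g$ with such a chain gives a chain containing $g$. If $g(Y)$ meets $Y$, all these chains can be joined to the identity, and so $g(Y)\subset Y$.

Suppose now that $g,g'\in\cG$ have orders $n\ge n'$ and that $g(Y)$ meets $g'(Y)$. Then $g_{n-n'}(Y)$ meets $Y$, so it is contained in $Y$. By uniqueness of lifts $g=g'\circ g_{n-n'}$ on $Y$. Hence $g(Y)\subset g'(Y)$, and $g=g'$ if $n=n'$.

Let $\cA$ be the set of $g\in\cG$ of positive order such that $g(Y)$ is not contained in $g'(Y)$ for any $g'\in\cG$ of smaller positive order. The sets $g(Y)$, $g\in\cA$, are disjoint. A point $x$ with a hyperbolic time $1\le j\le n$ such that $x_j\in Y_0$ lies in one of them, with $R_g\le n$. By Lemma~\ref{le:hit},
\begin{equation}\label{eq:tail}
M\setminus\bigcup_{g\in\cA,\ R_g\le n}g(Y)\quad\text{is exponentially small.}
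\end{equation}
Together with ($*$) this proves item 1 of Proposition~\ref{pr:tower}.

\subsection{Bounded distortion and tails}

Let $g\in\cA$, $1\le k\le R_g$ and $y,y'\in\Omega$. By \eqref{eq:G},
\[
\dist(g_ky,g_ky')\le K_1e^{-ck}e^{-A\Delta(g_ky)}\dist(y,y')\le\tfrac14e^{-\Delta(g_ky)} .
\]
Since $\alpha A\ge\beta$, each $v\in\mathcal V$ satisfies $|v(g_ky)-v(g_ky')|\le Ce^{-\alpha ck}\dist(y,y')^\alpha$. Summing over $k$ gives item 2.

By item 2 for $v=\Delta$, if $\Delta[g]>C_*n+C$ then either $R_g>n$ or $S_n\Delta>C_*n$ on $g(Y)$. So item 3 follows from \eqref{eq:tail} and \eqref{eq:R}. \qed

\section{The exact rate}\label{sec:rate}

\subsection{Measures coming from finite alphabets}

Let $\Sigma=\cA_Y^{\NN}$ with the shift $F$, and let $\xi$ be the partition into cylinders $[g]$ of length one. For a partition $\zeta$ write $\zeta^k=\bigvee_{j<k}F^{-j}\zeta$. The coding map is $\pi(\omega)=\lim_k\omega_0\circ\dots\circ\omega_k(x_*)\in\overline Y$. Put $R(\omega)=R_{\omega_0}$ and $\bar\Delta(\omega)=\Delta[\omega_0]$. For a function $v$ on $U$ let $\hat v(\omega)=S_{R(\omega)}v(\pi\omega)$.

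Let $\M_F$ be the convex set of $F$-invariant probabilities which use only finitely many symbols. Each $m\in\M_F$ projects to the measure $\eta\in\M$ given by $\eta(v)=m(\hat v)/m(R)$. Put
\[
m[\psi]=\frac{m(\hat\vfi)}{m(\hat r)}=\eta_r(\psi),\qquad
I_F(m)=\frac{m(\widehat{\log J})-h_m(F)}{m(\hat r)},\qquad
P_F(\psi)=\sup_{m\in\M_F}\big(m[\psi]-I_F(m)\big).
\]
We use \emph{entropy density} \cite[Theorem B]{EKW}: every invariant probability of a full shift on finitely many symbols is a weak$^*$ limit of ergodic ones whose entropies converge to its entropy.

\begin{lemma}\label{le:proj}
If $m\in\M_F$ is ergodic, its projection $\eta$ lies in $\M^+$ and $I(\eta)\le I_F(m)$. Hence $I_F\ge0$ on $\M_F$, and $P_F\le P$.
\end{lemma}

\begin{proof}
The measure $\eta$ is a factor of the tower over $m$, so it is ergodic. Its exponents are positive because the branches contract. We must show that $h_m(F)\le m(R)h_\eta(f)$.

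Let $R_{\max}$ be the largest order of the symbols used by $m$, and take $p$ from Lemma~\ref{le:weight} with $p_*=p_0$. Distinct words of length $k$ map $Y$ to disjoint sets. So those of the same total order $n$ are distinct inverse branches of $f^n$ on $\Omega$, and they differ at every point. Since $p$ is a weight, for each $\omega\in\Sigma$
\[
\sum_w\exp\Big(\sum_{j<k}\widehat{\log p}\,(F^j(w\omega))\Big)\le kR_{\max},
\]
where $w$ runs over the words of length $k$ in these symbols. Apply Jensen's inequality to the conditional distribution of the first $k$ symbols given the others. This gives
\[
kh_m(F)=H_m\Big(\xi^k\,\Big|\bigvee_{j\ge k}F^{-j}\xi\Big)\le-k\,m(R)\,\eta(\log p)+\log(kR_{\max}).
\]
Let $k\to\infty$ and then $\theta\to0$. The last assertions follow from Proposition~\ref{pr:lower} and entropy density.
\end{proof}

Our observables have no modulus of continuity near $\cS$, so we need a variational inequality which assumes no bound on variations. We adapt Misiurewicz's proof of the variational principle; see \cite[Chapter 9]{Wal}.

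\begin{lemma}\label{le:var}
Let $u$ be continuous on $\Sigma$, with $|u|\le C\bar\Delta$ and $\sum_ge^{b\Delta[g]}\sup_{[g]}e^u<\infty$ for some $b>0$. Write $u_k=\sum_{j<k}u\circ F^j$ and $Z_k=\sum_{w\in\xi^k}\sup_we^{u_k}$. Then
\[
\limsup_k\frac1k\log Z_k\le\sup_{m\in\M_F}\big(h_m(F)+m(u)\big).
\]
\end{lemma}

\begin{proof}
Let $(q_g)$ be the probability vector proportional to $e^{b\Delta[g]}\sup_{[g]}e^u$, and write $q(\omega)=q_{\omega_0}$. Then $u-\log q\le C-b\bar\Delta$ and $|\log q|\le C\bar\Delta$. In particular only finitely many symbols have $\Delta[g]$ below a given bound.

In each $w\in\xi^k$ choose a point where $e^{u_k}$ is at least half its supremum. Let $\sigma_k$ be the probability on these points with masses proportional to $e^{u_k}$, and let $m_k=\frac1k\sum_{j<k}F^j_*\sigma_k$. Then $m_k(\bar\Delta)<\infty$ and
\[
\log(Z_k/2)\le H_{\sigma_k}(\xi^k)+k\,m_k(u).
\]
Given a finite set $\cA'$ of symbols, let $E=\{\omega_0\notin\cA'\}$. Let $\zeta$ be the partition into $E$ and the cylinders $[g]$, $g\in\cA'$. Every probability $\sigma'$ on $\Sigma$ satisfies $H_{\sigma'}(\xi\mid\zeta)\le-\sigma'(1_E\log q)$. Therefore
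\begin{equation}\label{eq:mis}
\frac1k\log(Z_k/2)\le\frac1kH_{\sigma_k}(\zeta^k)+m_k(u-1_E\log q).
\end{equation}

We have $Z_k\ge e^{-Ck}$, so the choice $\cA'=\emptyset$ shows that $m_k(\bar\Delta)$ is bounded. The measures $m_k$ and $F^l_*m_k$ differ by at most $2l/k$ in norm. Hence all one-dimensional marginals are tight, and so is $(m_k)$. Along a subsequence realizing the upper limit in the statement, $m_k$ converges to an invariant probability $m$. It has $m(\bar\Delta)<\infty$, and so $H_m(\xi)<\infty$.

The function $u-1_E\log q$ is continuous and bounded above. Also, for each $l$,
\[
\frac1kH_{\sigma_k}(\zeta^k)\le\frac1lH_{m_k}(\zeta^l)+\frac{2l}k\log\#\zeta .
\]
In \eqref{eq:mis} let $k\to\infty$, then $l\to\infty$, and then let $\cA'$ increase to $\cA_Y$. We obtain $\limsup\frac1k\log Z_k\le h_m(F)+m(u)$.

Finally let $m'\in\M_F$ be the image of $m$ when all symbols outside $\cA'$ are replaced by one fixed symbol. As $\cA'$ increases, $h_{m'}(F)\to h_m(F)$ because $H_m(\xi)<\infty$, and $m'(u)\to m(u)$ by dominated convergence.
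\end{proof}

\subsection{Proof of Theorem~\ref{C}}

\emph{Item 1.} Put $a=a_*/(6C_r)$ and let $\|\psi\|\le a$. We know that
\[
P_F(\psi)\le P(\psi)\le\liminf_T\Lambda_T(\psi),\qquad|\Lambda_T(\psi)|\le a .
\]
So it suffices to prove that $\limsup_T\Lambda_T(\psi)\le s$ for every $s>P_F(\psi)$ with $|s|\le2a$. Replace $\psi$ by $\psi-s$. Then $\|\psi\|\le3a$ and $P_F(\psi)<0$, and we show that $\int e^{\psi_T}d\lambda$ is bounded.

Almost every orbit starts above some $g(Y)$, $g\in\cA$, and arrives in $Y\times\{0\}$ after $R_g$ laps. From then on it makes successive excursions labeled by symbols in $\cA_Y$. The integral of $|\psi|$ along a piece labeled $g$ is at most $3aC_r\Delta[g]=a_*\Delta[g]/2$. At time $T$ the orbit is either in its initial piece, or it has completed $k\ge0$ excursions and is in one more, labeled $g'$. Let $Z_k$ be as in Lemma~\ref{le:var} for $u=\hat\vfi-\widehat{\log J}$. Bounded distortion gives
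\[
\int e^{\psi_T}d\lambda\le C\sum_{g\in\cA}\Leb(g(Y))\Delta[g]e^{a_*\Delta[g]/2}
\Big(1+\sum_{k\ge0}Z_k\sum_{g'\in\cA_Y}\Leb(g'(Y))e^{a_*\Delta[g']/2}\Big).
\]
The sums over $g$ and $g'$ converge by Proposition~\ref{pr:tower}. For the same reason Lemma~\ref{le:var} applies with $b=a_*/2$. For $m\in\M_F$,
\[
h_m(F)+m(u)=m(\hat r)\big(m[\psi]-I_F(m)\big)\le r_0P_F(\psi)<0 .
\]
So $\sum_kZ_k<\infty$. This proves item 1, and also that $P=P_F$ on $\{\|\psi\|\le a\}$.

\emph{Item 2.} By \eqref{eq:LD}, for every $\epsilon'>0$ we have $P(t\psi)\le t(\nu(\psi)+\epsilon')$ for small $t>0$. Put $e=\nu(\psi)+\epsilon$. The convex function $t\mapsto P_F(t\psi)-te$ on $[0,\infty)$ vanishes at $0$, is negative for small $t>0$, and is positive at $t_\psi$. So it attains its minimum $-I^*<0$ at a point of $(0,t_\psi)$. Chebyshev's inequality, item 1 and Proposition~\ref{pr:lower} give
\[
-I_\psi(\epsilon)\le\liminf_T\frac1T\log\lambda(B_T(\psi,\epsilon))
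\le\limsup_T\frac1T\log\lambda(B_T(\psi,\epsilon))\le-I^* .
\]

Suppose that $I_\psi(\epsilon)>I^*+\theta$ for some $\theta>0$. The set $\cK=\{(m[\psi],I_F(m)):m\in\M_F\}$ is convex, since both coordinates are ratios of affine functions with a common positive denominator. By Lemma~\ref{le:proj} and entropy density, $\cK$ misses the open quadrant $\{x>e,\ y<I^*+\theta\}$. So there are $t,t'\ge0$, not both zero, with
\[
tx-t'y\le te-t'(I^*+\theta)\qquad\text{for all }(x,y)\in\cK .
\]
If $t'=0$, then $x\le e$ on $\cK$. Since $y\ge0$ on $\cK$, this gives $P_F(t_\psi\psi)\le t_\psi e$, which is false. If $t'>0$ we may take $t'=1$, and then $P_F(t\psi)-te\le-I^*-\theta$, which is also false. Hence $I_\psi(\epsilon)=I^*$.

\emph{Item 3.} It suffices to show that $\{\psi\ne0:\epsilon_0(\psi)>0\}$ is open and dense. It is open because $P$ is $1$-Lipschitz.

Since $P_F(0)=0$, there are measures in $\M_F$ with $I_F$ arbitrarily small. Take a convex combination of such a measure with a small multiple of the Dirac mass at a fixed point of $F$. Its projection has an atom, so it differs from $\mu$. Entropy density and Lemma~\ref{le:proj} then give $\eta^j\in\M^+\setminus\{\mu\}$ with $I(\eta^j)\to0$. By Proposition~\ref{pr:lower} and \eqref{eq:LD}, $\eta^j_r(\psi)\to\nu(\psi)$ for every $\psi$.

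The measures $\eta^j_r$ and $\nu$ are mutually singular. So there are $v_j\in C_b(M_r)$ with $\|v_j\|\le1$ and $\eta^j_r(v_j)-\nu(v_j)\ge1$. For any $\psi$ and $\delta>0$,
\[
\epsilon_0(\psi+\delta v_j)\ge\eta^j_r(\psi)-\nu(\psi)+\delta-\frac{\|\psi\|+\delta}a\,I(\eta^j),
\]
which is positive for large $j$. \qed

\section{Sharp asymptotics for H\"older observables}\label{sec:sharp}

Here we prove Theorem~\ref{D}. We may assume that $\nu(\psi)=0$. The hypotheses give $\vfi\in\cH$. We apply Proposition~\ref{pr:tower} with $r,\vfi\in\mathcal V$, taking $\alpha$ no larger than the H\"older exponent of $\psi$. We identify $Y$ with $\Sigma$ modulo a set of zero volume. Then $F$ is a Gibbs--Markov map with full branches. We use the following standard facts about such maps; see \cite{AD,HH}.
\begin{itemize}
\item Give $\Sigma$ the metric $10^{-\alpha n}$, where $n$ is the first index of disagreement. On bounded Lipschitz functions the transfer operator has the simple eigenvalue $1$, and the rest of its spectrum lies in a smaller disk. The eigenfunction is the density of an invariant probability $\mu_Y$, and is bounded away from $0$.
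\item For a holomorphic perturbation by a weight $e^{zv}$, the first two derivatives at $z=0$ of the logarithm of the leading eigenvalue are $\mu_Y(v)$ and the asymptotic variance of $v$. If $v\in L^2$ is uniformly Lipschitz on the cylinders $[g]$ and both derivatives vanish, then $v$ is the coboundary of a bounded function.
\end{itemize}

\subsection{The Laplace transform in time}

For complex $z,\zeta$ near $0$, $g\in\cA$ and $y\in\Omega$ put
\[
e_g(y)=|\det Dg(y)|\exp S_{R_g}(z\vfi-\zeta r)(gy).
\]
Define an operator and two functions by
\begin{gather*}
\cL_{z,\zeta}v=\sum_{g\in\cA_Y}e_g\cdot v\circ g,\qquad
v^{\rm out}_{z,\zeta}(y)=\int_0^{\hat r(y)}e^{z\psi_u(y,0)-\zeta u}\,du,\\
v^{\rm in}_{z,\zeta}(y)=\frac1{\Leb(r)}\sum_{g\in\cA}e_g(y)\int_0^{r(gy)}e^{\zeta s-z\psi_s(gy,0)}\,ds .
\end{gather*}
In both sums, the term of index $g$ has norm at most $C\Leb(g(Y))\Delta[g]^2e^{C(|z|+|\zeta|)\Delta[g]}$ in the Lipschitz space. So $\cL$ and $v^{\rm in}$ are holomorphic near $(0,0)$. Likewise $v^{\rm out}$ is holomorphic with values in $L^1(Y)$.

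Let $\kappa(z,\zeta)$ be the leading eigenvalue of $\cL_{z,\zeta}$. Since $\partial_\zeta\kappa(0,0)=-\mu_Y(\hat r)<0$, the equation $\kappa=1$ defines a holomorphic function $\zeta=\Lambda(z)$ near $0$. It is real for real $z$, and $\Lambda(0)=0$.

Let $Z_u(z)=\int e^{z\psi_u}d\lambda$. Suppose that $(z,\zeta)$ is near $(0,0)$ and $\operatorname{Re}\zeta>\Lambda(\operatorname{Re}z)$. Then $|\kappa(z,\zeta)|\le\kappa(\operatorname{Re}z,\operatorname{Re}\zeta)<1$. Decomposing orbits as in the proof of Theorem~\ref{C} gives, with absolute convergence,
\[
\int_0^\infty e^{-\zeta u}Z_u(z)\,du=h_0(z,\zeta)+\sum_{k\ge0}\int_Yv^{\rm out}_{z,\zeta}\,\cL_{z,\zeta}^kv^{\rm in}_{z,\zeta}\,d\Leb .
\]
Here $h_0$ is the contribution of the initial piece, which is holomorphic near $(0,0)$ by Proposition~\ref{pr:tower}. Separating the leading eigenvalue, we get
\begin{equation}\label{eq:lap}
\int_0^\infty e^{-\zeta u}Z_u(z)\,du=\frac{c(z)}{\zeta-\Lambda(z)}+h(z,\zeta),
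\end{equation}
with $c$ and $h$ holomorphic near the origin. Since $Z_u(0)=1$, we have $c(0)=1$.

By Theorem~\ref{C}, for small real $t$ the abscissa of convergence of the left-hand side is $P(t\psi)$. Hence $\Lambda(t)=P(t\psi)$. By \eqref{eq:LD} this is $o(t)$, so $\Lambda'(0)=0$ and $\mu_Y(\hat\vfi)=0$. Differentiating $\kappa(z,\Lambda(z))=1$ twice shows that $\sigma^2:=\Lambda''(0)$ is the asymptotic variance of $\hat\vfi$ divided by $\mu_Y(\hat r)$.

Suppose that $\sigma=0$. Then $\hat\vfi$ is the coboundary of a bounded function. On the tower over $F$ with height $R$, the lift of $\vfi$ is then the coboundary of a function bounded by $C\bar\Delta$, which is square integrable. The invariant measure of the tower projects to an absolutely continuous invariant probability. This probability is $\mu$, because almost every point is $\mu$-generic by Proposition~\ref{pr:base}. So $S_n\vfi$ is bounded in $L^2(\mu)$. A weak limit $v$ of the Ces\`aro means of $-S_n\vfi$ satisfies $\vfi=v\circ f-v$, contrary to the hypothesis.

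Thus $\sigma>0$, and by convexity $\epsilon_0(\pm\psi)>0$. For small $\epsilon>0$ let $t$ solve $\Lambda'(t)=\epsilon$, so that $t=\epsilon/\sigma^2+O(\epsilon^2)$. By Theorem~\ref{C},
\[
I:=I_\psi(\epsilon)=t\epsilon-\Lambda(t).
\]
This gives the analyticity and the expansion of $I_\psi$.

\subsection{A Berry--Esseen estimate after smoothing in time}

Formula \eqref{eq:lap} is available only near the origin. We therefore average in time with a kernel which has only low frequencies. This is what makes any mixing condition unnecessary.

Fix a small $\theta>0$. Let $W\ge0$ be an even Schwartz function with $\int W=1$ whose Fourier transform $\hat W$ is supported in $[-\theta,\theta]$. The estimates below are uniform in small $\epsilon>0$ and large $T$. Define a measure $m$ on $\RR$ by
\[
m(v)=\int_0^\infty W(T-u)\int v(\psi_u-\epsilon u)\,e^{t\psi_u-\Lambda(t)u}\,d\lambda\,du .
\]
Put $q(\xi)=\Lambda(t+i\xi)-\Lambda(t)-i\epsilon\xi$. For $|\xi|\le\theta$,
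\[
q(\xi)=-\tfrac12\Lambda''(t)\xi^2+O(|\xi|^3),\qquad\operatorname{Re}q(\xi)\le-\tfrac14\sigma^2\xi^2 .
\]
For small $\delta>0$ consider the integrable function
\[
u\mapsto1_{\{u>0\}}e^{-\delta u}\Big(e^{-(\Lambda(t)+i\epsilon\xi)u}Z_u(t+i\xi)-c(t+i\xi)e^{uq(\xi)}\Big).
\]
By \eqref{eq:lap}, its Fourier transform at $b\in[-\theta,\theta]$ is $h(t+i\xi,\Lambda(t)+i\epsilon\xi+\delta+ib)$. Convolve it with $W$, evaluate at $T$, and let $\delta\to0$. For $\xi=0$, monotone convergence shows that $m$ is finite. Dominated convergence then shows that its characteristic function is
\[
\hat m(\xi)=c(t+i\xi)\int_0^\infty W(T-u)e^{uq(\xi)}du+E(\xi),\qquad|\xi|\le\theta,
\]
where
\[
E(\xi)=\frac1{2\pi}\int\hat W(b)e^{ibT}h\big(t+i\xi,\Lambda(t)+i\epsilon\xi+ib\big)\,db .
\]
Integration by parts gives $|E|+|E'|\le C/T$. In particular $\hat m(0)=1+O(\epsilon+1/T)$.

Let $V=\Lambda''(t)T$, and let $\mathcal N$ be the centered Gaussian law of variance $V$. The quantity $|c(t+i\xi)e^{uq(\xi)}-c(t)e^{-V\xi^2/2}|$ is at most
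\[
C\big(|\xi|+|u-T|\xi^2+T|\xi|^3\big)e^{-T\xi^2/C}\quad\text{if }|u-T|\le T/2,
\]
and at most $C(1+u+T)|\xi|$ for all $u\ge0$. Also $|E(\xi)-E(0)e^{-V\xi^2/2}|\le C|\xi|/\sqrt T$. Since $W$ decays rapidly, it follows that
\[
\int_{-\theta}^\theta\frac{|\hat m(\xi)-\hat m(0)e^{-V\xi^2/2}|}{|\xi|}\,d\xi\le\frac C{\sqrt T}.
\]
Esseen's smoothing inequality \cite[XVI.3]{Fe} bounds the uniform distance between the distribution functions of $m$ and $\hat m(0)\mathcal N$ by a constant times the sum of this integral and $\hat m(0)/(\theta\sqrt V)$. Hence
\begin{equation}\label{eq:BE}
\sup_w\big|m(-\infty,w]-\hat m(0)\,\mathcal N(-\infty,w]\big|\le C/\sqrt T .
\end{equation}

\subsection{Removing the smoothing}

Put $y=\epsilon\sqrt T/\sigma$ and $\varkappa=\epsilon+T^{-1/2}\le1$, and let $1\le L\le1/\varkappa$. Define
\[
G(b)=\int_{w>b}e^{-tw}dm(w)=\int_0^\infty W(T-u)\,e^{Iu}\lambda\{\psi_u-\epsilon u>b\}\,du .
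\]
We have $\int_0^\infty e^{-tw}d\mathcal N(w)=\Gamma(t\sqrt V)$ and $t\sqrt V=y(1+O(\epsilon))$. The function $\Gamma(y)$ decreases and $y\Gamma(y)$ increases, so $\Gamma(t\sqrt V)=\Gamma(y)(1+O(\epsilon))$. Also $T^{-1/2}\le C\varkappa\,\Gamma(y)$. With $C_3=\|\psi\|+1$, integration by parts and \eqref{eq:BE} therefore give
\begin{equation}\label{eq:Gb}
G(\pm C_3L)=\hat m(0)\Gamma(t\sqrt V)+O(L/\sqrt T)=\Gamma(y)\big(1+O(L\varkappa)\big).
\end{equation}

Let $\Pi(u)=e^{Iu}\lambda(B_u(\psi,\epsilon))$. The function $u\mapsto\psi_u-\epsilon u$ is $C_3$-Lipschitz at every point of $M_r$ whose orbit is defined. Hence
\begin{equation}\label{eq:up}
e^{-IL}\,\Pi(T)\int_{-L}^LW\le G(-C_3L),
\end{equation}
\begin{equation}\label{eq:down}
G(C_3L)\le e^{IL}\,\Pi(T)+\int_{u>0,\ |u-T|>L}W(T-u)\Pi(u)\,du .
\end{equation}
The function $W$ is analytic, so $\int_{-1}^1W>0$. Thus \eqref{eq:Gb} and \eqref{eq:up} with $L=1$ give $\Pi(u)\le C/(1+\epsilon\sqrt u)$ for large $u$. The same bound is trivial for bounded $u$. It follows that $\Pi(u)\le C(1+|u-T|)\Gamma(y)$ for all $u>0$. So the integral in \eqref{eq:down} is $O(L^{-n}\Gamma(y))$ for every $n$.

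Since $IL=O(L\varkappa)$, the estimates \eqref{eq:Gb}--\eqref{eq:down} yield
\[
\Pi(T)=\Gamma(y)\big(1+O(L\varkappa+L^{-n})\big).
\]
Taking $L=\varkappa^{\vartheta-1}$ and $n\ge\vartheta/(1-\vartheta)$ completes the proof of Theorem~\ref{D}. \qed

\begin{thebibliography}{99}

\bibitem{AD} J. Aaronson and M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps, \emph{Stoch. Dyn.} 1 (2001).

\bibitem{ABV} J. F. Alves, C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, \emph{Invent. Math.} 140 (2000).

\bibitem{AFLV} J. F. Alves, J. M. Freitas, S. Luzzatto and S. Vaienti, From rates of mixing to recurrence times via large deviations, \emph{Adv. Math.} 228 (2011).

\bibitem{Ar} V. Ara\'ujo, Large deviations bound for semiflows over a non-uniformly expanding base, \emph{Bull. Braz. Math. Soc.} 38 (2007); arXiv:math/0607771.

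\bibitem{AP} V. Ara\'ujo and M. J. Pacifico, Large deviations for non-uniformly expanding maps, \emph{J. Stat. Phys.} 125 (2006); corrected version, arXiv:math/0601449.

\bibitem{AST} V. Ara\'ujo, A. Souza and E. Trindade, Upper large deviations bound for singular-hyperbolic attracting sets, \emph{J. Dynam. Differential Equations} 31 (2019); arXiv:1711.09626.

\bibitem{Ch} Y. M. Chung, Large deviations on Markov towers, \emph{Nonlinearity} 24 (2011).

\bibitem{CRT} Y. M. Chung, J. Rivera-Letelier and H. Takahasi, Large deviation principle in one-dimensional dynamics, \emph{Invent. Math.} 218 (2019).

\bibitem{CYZ} S. Crovisier, D. Yang and J. Zhang, Empirical measures of partially hyperbolic attractors, \emph{Comm. Math. Phys.} 375 (2020).

\bibitem{EKW} A. Eizenberg, Y. Kifer and B. Weiss, Large deviations for $\mathbb Z^d$-actions, \emph{Comm. Math. Phys.} 164 (1994).

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

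\bibitem{Go} S. Gou\"ezel, Decay of correlations for nonuniformly expanding systems, \emph{Bull. Soc. Math. France} 134 (2006).

\bibitem{HH} H. Hennion and L. Herv\'e, \emph{Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness}, Lecture Notes in Math. 1766, Springer, 2001.

\bibitem{IJV} G. Iommi, T. Jordan and A. Velozo, Pressure at infinity and large deviations, arXiv:2609.16220.

\bibitem{Ka} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980).

\bibitem{Ki} Y. Kifer, Large deviations in dynamical systems and stochastic processes, \emph{Trans. Amer. Math. Soc.} 321 (1990).

\bibitem{Ma} R. Ma\~n\'e, A proof of Pesin's formula, \emph{Ergodic Theory Dynam. Systems} 1 (1981).

\bibitem{MN} I. Melbourne and M. Nicol, Large deviations for nonuniformly hyperbolic systems, \emph{Trans. Amer. Math. Soc.} 360 (2008).

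\bibitem{NS} M. Nicol and T. I. Schindler, Large deviations for observables with logarithmic singularity and differentiability of the pressure function, arXiv:2610.35221.

\bibitem{PS} V. Petkov and L. Stoyanov, Sharp large deviations for hyperbolic flows, arXiv:2002.11007.

\bibitem{Pi} V. Pinheiro, Expanding measures, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).

\bibitem{RY} L. Rey-Bellet and L.-S. Young, Large deviations in non-uniformly hyperbolic dynamical systems, \emph{Ergodic Theory Dynam. Systems} 28 (2008).

\bibitem{RL} J. Rivera-Letelier, A connecting lemma for rational maps satisfying a no-growth condition, \emph{Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem{Ru} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, \emph{J. Stat. Phys.} 85 (1996).

\bibitem{Va} P. Varandas, Non-uniform specification and large deviations for weak Gibbs measures, \emph{J. Stat. Phys.} 146 (2012).

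\bibitem{Wad} S. Waddington, Large deviation asymptotics for Anosov flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996).

\bibitem{Wal} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{Yo} L.-S. Young, Some large deviation results for dynamical systems, \emph{Trans. Amer. Math. Soc.} 318 (1990).

\end{thebibliography}

\end{document}
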